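\documentclass[11pt,letterpaper,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{\bf Theorem}
\newtheorem{lemma}{\bf Lemma}
\newtheorem{corollary}{\bf Corollary}
\newtheorem{definition}{\bf Definition}
\newcommand{\pe}{\langle P_e\rangle}
\newcommand{\E}{\mathbb{E}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\load}{\mathrm{load}}
\newcommand{\one}{\mathbf{1}}

\title{The price of capacity: wiring energy and the gap to the Shannon limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Encoders and decoders spend much of their energy moving bits across a chip. We ask how this energy, measured in bits times distance per message bit, must grow as the gap $\eps$ to capacity closes. The known lower bounds grow like $\sqrt{\log(1/\eps)}$, while the known circuits cost a power of $1/\eps$.

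For the binary symmetric channel and its soft-decision relatives, at error probability $\delta\le\eps$, we show that the least energy of a planar encoder is
\[
\Theta\Big(\sqrt{\log(1/\delta)}+\log^{3/4}(1/\eps)\Big).
\]
The lower bound holds for every code and every layout, for decoders as well as encoders, and even if nodes have unlimited computing power and sleep adaptively. The upper bound uses only two-input gates. The exponent $3/4$ is that of the Leighton--Shor grid-matching theorem.

We also give a complete encoder and decoder, made of two-input gates, with energy $(\log(1/\delta))^{1/2+o(1)}\eps^{-o(1)}$. Approaching capacity on a chip therefore has an unbounded price, but one smaller than every power of $1/\eps$. For decoders, the exact subpolynomial growth remains open.
\end{abstract}

\section{Introduction}

On a short link, the circuits at the two ends can consume as much energy as the transmission. A designer then needs to know two prices: that of making errors rare, and that of operating close to capacity.

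In \cite{SG}, Sahai and Grover posed both questions for a message-passing decoder whose nodes draw power in every iteration. They showed that its power diverges as either the error probability or the gap vanishes. Their model does not charge for the length of wires, and their matching upper bound uses messages of unlimited size. They asked whether adaptive sleep could remove the divergence, and how far from capacity a power-optimized system should operate.

In \cite{Grover}, Grover introduced the information-friction model, which charges each bit for the distance that it travels. He proved that block-error probability $\delta$ costs $\Omega(\sqrt{\log(1/\delta)})$ per bit, for encoders and for decoders with fixed message lengths. His bound in terms of the gap is of order $\sqrt{\log(1/\eps)}$.

In \cite{BKpolar}, Blake and Kschischang laid out polar codes on a mesh. These circuits come close to the bound in $\delta$, but their energy per bit grows as a power of $1/\eps$. A power law is what one would expect. A code at gap $\eps$ needs about $1/\eps^2$ symbols, which fill a square of side $1/\eps$. To our knowledge, the exponential distance between the upper and lower bounds has not been narrowed since.

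This paper determines the order of the encoding energy in both parameters, and shows that the power law is avoidable at the decoder too. Section~\ref{sec:model} defines the model. Section~\ref{sec:lower} gives the lower bound. Section~\ref{sec:upper} gives the two constructions and applies them to total energy. Related work is discussed in Section~\ref{sec:related}, and open questions in Section~\ref{sec:concl}. The theorems are proved in the appendices.

\section{Circuits that pay for distance}\label{sec:model}

\subsection{Channels and codes}

The channel $W$ is memoryless, with binary input and a finite output alphabet. It is symmetric: $W(y|1)=W(\bar y|0)$ for an involution $y\mapsto\bar y$. Its capacity $C$ is positive, and all its transition probabilities are at least some $\theta>0$. Examples are the BSC and BPSK over an AWGN channel followed by a symmetric quantizer. Put
\[
q(y)=\tfrac12\big(W(y|0)+W(y|1)\big),\qquad \imath(x;y)=\log\frac{W(y|x)}{q(y)} .
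\]
When $x$ is sent, $\imath(x;Y)$ is bounded, has mean $C$, and has a law that does not depend on $x$.

A code maps $k$ fair bits $B$ to $m$ channel inputs $X$, and maps the outputs $Y$ to an estimate $\widehat B$. Both maps are deterministic. The rate is $R=k/m$, and $\pe$ is the average probability of bit error. Logarithms are to base 2, and $h_b$ is the binary entropy function. The letters $c,c'$ denote positive constants that depend only on $W$ and may change from line to line.

\subsection{Definitions}

We use the model of \cite{Grover}, with links routed along the lattice.

\begin{definition}
A \emph{circuit} occupies finitely many sites of $\mathbb Z^2$. Each message bit and each channel symbol is assigned a site, where it is read or produced. No two message bits share a site, and no two channel symbols do. A site can compute any function of what it has read or received.

A run is a fixed finite sequence of steps. In each step a designated site sends a designated neighbor one word from a prefix-free set of binary words. This set may vary from run to run, provided that both sites can tell what it is. It may consist of the empty word alone.
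\end{definition}

A long wire is a chain of relays. Links may sleep at no cost, and message lengths may adapt to the data. As in \cite{Grover}, silence itself cannot carry information, and neither storage nor time is charged.

\begin{definition}
The \emph{energy} $\En$ of a circuit is the expected number of bits sent across lattice edges, divided by $k$. We write $\En_{\rm enc}(\eps,\delta)$ and $\En_{\rm dec}(\eps,\delta)$ for the infimum of the energy of an encoder, respectively a decoder, over all codes with $R\ge C-\eps$ and $\pe\le\delta$.
\end{definition}

Free computation strengthens a lower bound but weakens an upper bound. We therefore single out a realistic special case.

\begin{definition}
A \emph{gate circuit} is an acyclic network of two-input Boolean gates, at most one per site. Each wire follows a lattice path and carries one bit, once. Wires may cross or share edges.
\end{definition}

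The energy of a gate circuit is its total wire length per message bit. A fixed charge per gate changes this by at most a constant factor.

Throughout, $0<\delta\le\eps\le\eps_0$, where $\eps_0$ is a sufficiently small constant depending on $W$. Some such coupling is needed, because a fixed bit-error probability permits rates above $C$.

\section{Lower bounds on energy}\label{sec:lower}

\begin{theorem}\label{thm:lower}
For encoders and decoders alike,
\[
\min\{\En_{\rm enc}(\eps,\delta),\En_{\rm dec}(\eps,\delta)\}\ \ge\ c\Big(\sqrt{\log(1/\delta)}+\log^{3/4}(1/\eps)\Big).
\]
\end{theorem}
\begin{IEEEproof} See Appendix~\ref{app:lower}. \end{IEEEproof}

The first term extends the bound of \cite{Grover} to bit error and to adaptive decoders. Thus, once distance is charged, adaptive sleep cannot deliver certainty at bounded decoding energy. The second term also holds for the power-constrained AWGN channel (Appendix~\ref{app:awgn}).

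Here is an informal account of the second term. Near capacity, a region that suffers unusually bad noise has no redundancy to spare, and must be helped across its boundary. In a square of side $\rho$ the noise fluctuates by order $\rho$. This is only a constant per unit of boundary, so fixed cuts reveal nothing.

Now let the cut depend on the noise. Bending it by a slope $\alpha$ toward the worse side gains $\sqrt\alpha$ per unit length, and lengthens it by a fraction $\alpha^2$. There are $K\asymp\log(1/\eps)$ scales at which to bend, so we can afford $\alpha=K^{-1/2}$. The total gain is $K\sqrt\alpha=K^{3/4}$.

An adaptive decoder could spend energy only along the cuts that the actual noise selects. The proof excludes this by bounding a quantity that belongs to the code alone. Every decoder near capacity must pay for that quantity under typical noise.

\section{Upper bounds on energy}\label{sec:upper}

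\subsection{Encoders}

\begin{theorem}\label{thm:enc}
There is a code with $R\ge C-\eps$ and block-error probability at most $\delta$ whose encoder is a gate circuit of energy at most $c'\big(\sqrt{\log(1/\delta)}+\log^{3/4}(1/\eps)\big)$. Hence
\[
\En_{\rm enc}(\eps,\delta)=\Theta\Big(\sqrt{\log(1/\delta)}+\log^{3/4}(1/\eps)\Big).
\]
\end{theorem}
\begin{IEEEproof} See Appendix~\ref{app:enc}. \end{IEEEproof}

The two prices add. The code is a two-dimensional convolutional code, and the result also settles how much memory such codes need. Say that an encoder has \emph{range} $w\ge1$ if each channel symbol depends only on message bits within distance $w$.

\begin{corollary}
The least range of a code with $R\ge C-\eps$ and $\pe\le\delta$ is $\Theta\big(\sqrt{\log(1/\delta)}+\log^{3/4}(1/\eps)\big)$.
\end{corollary}
\begin{IEEEproof}
The code of Appendix~\ref{app:enc} has this range. Conversely, tile the plane by squares of side $\lceil w\rceil$. Let one site in each square collect the message bits of the nine nearest squares and distribute the square's channel symbols. This encoder has energy $O(w)$, so Theorem~\ref{thm:lower} applies.
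\end{IEEEproof}

\subsection{Decoders}

We know no cheap decoder for the code of Theorem~\ref{thm:enc}. A different code is cheap at both ends.

\begin{theorem}\label{thm:dec}
Let $M=\eps^{-1}\log(1/\delta)$. There is a code with $R\ge C-\eps$ and block-error probability at most $\delta$ whose encoder and decoder both have energy at most
\[
\sqrt{\log(1/\delta)}\;\exp\Big(c'\sqrt{\log M\,\log\log M}\Big).
\]
There is also such a code whose encoder and decoder are gate circuits of energy at most $\sqrt{\log(1/\delta)}\,M^{o(1)}$, where $o(1)\to0$ as $M\to\infty$.
\end{theorem}
\begin{IEEEproof} See Appendix~\ref{app:dec}. \end{IEEEproof}

The code is a pruned polar code with large kernels. Only about $\sqrt n$ of the bits in a region of area $n$ remain unpolarized. Only these need to leave the region, and their number nearly matches its perimeter.

\subsection{Joint optimization of the total energy}

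Let a channel use cost one unit of energy, and let moving a bit across one edge cost $\gamma$. The total energy per message bit is $1/R+\gamma(\En_1+\En_2)$, where $\En_1$ and $\En_2$ are the energies of the encoder and decoder. Write its infimum as $1/C+\Delta(\gamma)$. The excess $\Delta$ is the counterpart, for a fixed channel, of the technology term proposed in \cite[Section VI]{SG}.

\begin{corollary}
Require $\pe\le\gamma^2$. As $\gamma\to0$,
\[
c\,\gamma\log^{3/4}(1/\gamma)\ \le\ \Delta(\gamma)\ \le\ \gamma^{1-o(1)},
\]
and the upper bound is attained by gate circuits.
\end{corollary}
\begin{IEEEproof}
For the upper bound, take $\eps=\gamma$ in Theorem~\ref{thm:dec}. For the lower bound, if $R<C-\sqrt\gamma$ then $1/R-1/C\ge\sqrt\gamma$. Otherwise apply Theorem~\ref{thm:lower} with $\eps=\sqrt\gamma$, and use $1/R\ge(1-h_b(\gamma^2))/C=1/C-o(\gamma)$.
\end{IEEEproof}

An optimized system therefore operates within $\gamma^{1-o(1)}$ of capacity. Circuits of energy $1/\eps$ would leave a gap and an excess of order $\sqrt\gamma$.

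\section{The gap to capacity and related work}\label{sec:related}

\subsection{Energy and complexity}

Lower bounds obtained by cutting a coding circuit into pieces go back to \cite{EGP}. They were developed for energy in \cite{GGS,Grover,BKdec}. The cuts in these papers do not depend on the noise. In \cite{Blake}, the author gives nearly optimal mesh decoders in terms of the error probability, at a fixed positive rate.

In \cite{KM}, Khandekar and McEliece conjectured that iterative decoding of sparse-graph codes costs about $1/\eps$ operations per bit, up to logarithms. Polar codes \cite{Arikan} need far fewer operations, but their standard circuits return to a power of $1/\eps$ when wires are counted \cite{BKpolar}. Theorem~\ref{thm:dec} shows that wires do not force this on all codes.

\subsection{Origins of the tools}

The exponent $3/4$ comes from Leighton and Shor \cite{LS}; see also \cite{Tal}. Ding and Wirth \cite{DW} found it in the random-field Ising model. We quote their form of the upper bound in Appendix~\ref{app:enc}. Our Lemma~\ref{lem:contour} adapts their construction by successive triangles, including the device of examining only part of each triangle. In \cite{Gullans}, the authors observed through an Imry--Ma argument that two dimensions are marginal for random quantum circuits under erasures. What is new here is the coding converse for noise-dependent cuts, its transfer to adaptive decoders, and the matching code.

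Large polarization kernels were analyzed in \cite{FHMV,GRY,WD}, and pruning in \cite{WDprune,Wang}. Lemma~\ref{lem:kernel} is a variant of the random-kernel analysis of \cite{WD}, proved here in the form that we need. Our contribution in Theorem~\ref{thm:dec} is to match the count of unpolarized bits to a planar layout.

\section{Conclusions and future work}\label{sec:concl}

On a planar chip, the encoder pays $\sqrt{\log(1/\delta)}$ for certainty and $\log^{3/4}(1/\eps)$ for capacity. The decoder pays at least as much, and less than any power of $1/\eps$ when $\delta$ is polynomial in $\eps$. Three questions remain.
\begin{enumerate}
\item We have not determined the order of the decoding energy. For $\delta=\eps$ it lies between $\log^{3/4}(1/\eps)$ and $\exp\big(O(\sqrt{\log(1/\eps)\log\log(1/\eps)})\big)$. Is it polylogarithmic?
\item Our decoder is sequential. We do not know whether subpolynomial energy survives if idle storage is charged for every clock cycle.
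\item Both codes are obtained by random choice. Explicit versions would be of interest.
\end{enumerate}

\appendices

\section{Proof of Theorem~\ref{thm:lower}: the lower bound}\label{app:lower}

Fix a code and a circuit of energy $\En$ that implements its encoder or its decoder. For a set $s$ of sites, let $B_s,X_s,Y_s$ be the variables located in $s$, and let $k(s)$ be the number of message bits there. Let $\partial s$ be the set of edges with exactly one end in $s$. Let $\Pi_s$ be the list of words sent across $\partial s$, and $\load(s)$ their expected total length.

The two sides of $\partial s$ carry out a two-party protocol. By induction on the steps, the inputs consistent with a partial transcript form a product set. The next prefix-free set is known to both sides, so it is constant on that product set. Consequently:
\begin{itemize}
\item $H(\Pi_s)\le\load(s)$;
\item the outputs on either side are functions of $\Pi_s$ and of the inputs on that side;
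\item conditioning on $\Pi_s$ does not increase the mutual information between the inputs of the two sides, since each word is a function of earlier words and of one side's input \cite{Maurer}.
\end{itemize}
Write $\widetilde B=B\oplus\widehat B$. Then $\sum_iH(\widetilde B_i)\le kh_b(\delta)$. Hence $k(1-h_b(\delta))\le I(X;Y)\le m$, and in particular $k\le2m$.

It suffices to prove the two terms of the theorem separately. The lemmas are proved after the main argument.

\subsection{The price of certainty}

Let $\rho\ge1$ be the largest integer with $\theta^{-\rho^2}\delta\le1/10$. Tile the plane by $\rho\times\rho$ squares. Under a random shift each edge is cut with probability $1/\rho$, so some tiling has $\sum_s\load(s)\le2k\En/\rho$.

For a square $s$, replace $Y_s$ by a string $Y'_s$, and let $\widehat B'$ be the result of decoding $(Y'_s,Y_{s^c})$. However $Y'_s$ is chosen,
\[
\Pr(B=b,\,Y'_s=y_s,\,Y_{s^c}=y_{s^c})\le\Pr(B=b,\,Y_{s^c}=y_{s^c})\le\theta^{-\rho^2}\Pr(B=b,\,Y=y).
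\]
So the error probability $\delta'_i$ of each bit $i$ in $s$ is at most $\theta^{-\rho^2}$ times its original value.

If the circuit is a decoder, let $Y'_s$ be the first string consistent with $\Pi_s$. The transcript is unchanged, so $\widehat B'_s$ is a function of $\Pi_s$. If the circuit is an encoder, let $Y'_s$ be a constant. Then $\widehat B'_s$ depends on $B$ only through $X_{s^c}$, which is a function of $(B_{s^c},\Pi_s)$. In both cases
\[
\load(s)\ge H(\Pi_s)\ge I(B_s;\widehat B'_s)\ge\sum_{i\text{ in }s}\big(1-h_b(\delta'_i)\big).
\]
Summing over the squares and using concavity gives $2k\En/\rho\ge k(1-h_b(1/10))\ge k/2$. Thus $\En\ge\rho/4\ge c\sqrt{\log(1/\delta)}$.

\subsection{The price of capacity}

The central quantity is what the outputs outside a set reveal about the message bits inside it:
\[
\Phi(s)=I(B_s;Y_{s^c}\mid B_{s^c}).
\]
For each fixed $s$ this is a number determined by the code and the placement of its symbols.

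\begin{lemma}[Circuits pay for $\Phi$]\label{lem:pay}
For every $s$, $\ \Phi(s)\le\load(s)+\eps m+2kh_b(\delta)$.
\end{lemma}

To bound $\Phi$ from below, give the channel a hidden state. Write $W=\theta q+(1-\theta)W^+$. The channel $W^+$ has positive entries. At each site $v$, let $\sigma_v$ be an independent Bernoulli$(\theta)$ variable. The output $Y_v$ is drawn from $q$ if $\sigma_v=1$, and from $W^+(\cdot|X_v)$ otherwise. States are drawn at all sites, including those outside the set $A$ of the $m$ channel sites.

Put $\xi_v=\sigma_v-\theta$. The mean of $\imath(x;Y)$ under $Y\sim q$ is negative and does not depend on $x$. Therefore
\begin{equation}\label{eq:state}
\E[\imath(X_v;Y_v)\mid\sigma,B]=C-a\xi_v
\end{equation}
for a constant $a>0$. Write $\imath(s)=\sum_{v\in A\cap s}\imath(X_v;Y_v)$.

\begin{lemma}[Converse for a noise-dependent cut]\label{lem:cut}
There is an integer $r$, depending only on $W$, with the following property. If the random set $S$ is a function of $\sigma$ and of independent auxiliary randomness, then
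\[
\E\,k(S)\le\E\,\imath(S)+r\,\E\,\Phi(S)+I(\sigma_A;S)+kh_b(\delta).
\]
\end{lemma}

Here and below $S$ is restricted to a finite window containing the circuit, and $\E\,\Phi(S)$ means $\sum_s\Pr(S=s)\Phi(s)$.

\begin{lemma}[A cut that follows the noise]\label{lem:contour}
Let $(\xi_v)_{v\in\mathbb Z^2}$ be iid, centered and nonconstant, with finite fourth moment. Let $K\ge4$ be an integer and $\rho=2^{8K}$. There is a random set $S$, a function of $\xi$ and of independent auxiliary randomness, such that for every site $v$, edge $e$ and finite set $A$:
\begin{enumerate}
\item[(i)] $\Pr(v\in S)=1/2$;
\item[(ii)] $\Pr(e\in\partial S)\le5/\rho$;
\item[(iii)] $\E[\xi_v\one_{v\in S}]\ge c_0K^{3/4}/\rho$, where $c_0>0$ depends only on the law of $\xi_v$;
\item[(iv)] $I(\xi_A;S)\le|A|/\rho$.
\end{enumerate}
\end{lemma}

Take this $S$ in Lemma~\ref{lem:cut}. By (i), (iii) and \eqref{eq:state},
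\[
\E\,k(S)=k/2,\qquad \E\,\imath(S)\le mC/2-ac_0mK^{3/4}/\rho .
\]
By (ii) and Lemma~\ref{lem:pay}, $\E\,\Phi(S)\le5k\En/\rho+\eps m+2kh_b(\delta)$. Now use (iv), together with $m(C-\eps)\le k\le2m$ and $\delta\le\eps$, to get
\[
10r\,\En\ \ge\ ac_0K^{3/4}-1-c'\rho\big(\eps+h_b(\eps)\big).
\]
Choose $K=\lfloor\log(1/\eps)/16\rfloor$, so that $\rho\le\eps^{-1/2}$. The last term then tends to zero with $\eps$, and $\En\ge c\log^{3/4}(1/\eps)$. This proves Theorem~\ref{thm:lower}.

\subsection{Proof of Lemma~\ref{lem:pay}}

For an encoder, $X_{s^c}$ is a function of $(B_{s^c},\Pi_s)$, so $\Phi(s)\le H(\Pi_s)$.

For a decoder, $B_s$ is a function of $(Y_s,\Pi_s,\widetilde B_s)$, and $B_{s^c}$ is a function of $(Y_{s^c},\Pi_s,\widetilde B_{s^c})$. Hence
\begin{align*}
\Phi(s)=I(B_s;Y_{s^c},B_{s^c})&\le I(Y_s,\Pi_s;Y_{s^c},\Pi_s)+kh_b(\delta)\\
&=H(\Pi_s)+I(Y_s;Y_{s^c}\mid\Pi_s)+kh_b(\delta)\\
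&\le\load(s)+I(Y_s;Y_{s^c})+kh_b(\delta).
\end{align*}
Finally, the output of a good code is nearly iid \cite{SV}:
\[
I(Y_s;Y_{s^c})\le D(P_Y\|q^{m})=mC-I(X;Y)\le\eps m+kh_b(\delta).
\]

\subsection{Proof of Lemma~\ref{lem:cut}}

We first choose $r$. A maximum-likelihood decision on $r$ uses of $W$, with random tie-breaking, gives a BSC whose crossover probability $p_r$ tends to zero. Follow it by the map with transition probabilities
\[
\frac{(1-p_r)W^+(y|x)-p_rW^+(y|1-x)}{1-2p_r}.
\]
These are nonnegative for large $r$, and the composite channel is $W^+$. Fix such an $r$.

The set $S$ is independent of $B$. Condition on $S=s$. Since $B$ is a function of $(Y,\widetilde B)$,
\begin{equation}\label{eq:three}
k(s)\le I(B_s;Y_{s^c}\mid B_{s^c},S{=}s)+I(B_s;Y_s\mid Y_{s^c},B_{s^c},S{=}s)+H(\widetilde B\mid S{=}s).
\end{equation}
The third term averages to at most $kh_b(\delta)$.

For the first term, let $Y^+$ be the output of $W^+$ at every channel site. The pair $(B,Y^+)$ is independent of $(\sigma,S)$. The output $Y$ is obtained from $Y^+$ by overwriting the sites with $\sigma_v=1$. So the first term is at most $I(B_s;Y^+_{s^c}\mid B_{s^c})$. In turn, $Y^+_{s^c}$ can be simulated from $r$ copies of $Y_{s^c}$ that are independent given $B$. Mutual information is subadditive over such copies, so the first term is at most $r\Phi(s)$.

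For the second term, bound $H(Y_s\mid Y_{s^c},B_{s^c},S{=}s)$ by the cross-entropy with respect to $q$. The term is then at most
\[
\E[\imath(s)\mid S{=}s]+\E\Big[\log\frac{P(Y_s\mid Y_{s^c},B,S{=}s)}{W(Y_s\mid X_s)}\,\Big|\,S{=}s\Big].
\]
Adding the nonnegative divergence of $P(Y_{s^c}\mid B,S{=}s)$ from $W(Y_{s^c}\mid X_{s^c})$ turns the last expectation into
\[
\E\Big[\log\frac{P(Y\mid B,S{=}s)}{W(Y\mid X)}\,\Big|\,S{=}s\Big].
\]
Its average over $s$ is $I(Y;S\mid B)\le I(\sigma_A;S)$. Averaging \eqref{eq:three} completes the proof.

\subsection{Proof of Lemma~\ref{lem:contour}}

Tile the lattice by $\rho\times\rho$ squares with a uniformly random shift, and treat the squares independently. Give a square the coordinates $[0,\rho]\times[-\rho/2,\rho/2]$, with its sites at half-integer points. Let $\chi=\pm1$ be a fair coin for the square, and let $\xi'$ be an independent copy of $\xi$. Write $\xi(Q)=\sum_{v\in Q}\xi_v$.

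\emph{Construction.} Put $\alpha=K^{-1/2}$, $\rho_j=16^{-j}\rho$ and $f_0=0$. At level $j=0,\dots,K-1$, split $[0,\rho]$ into $16^j$ intervals $I$ of length $\rho_j$. For each one define the tent $\tau_I(x)=\alpha\,\mathrm{dist}(x,I^c)$ and the query
\[
Q_I=\{\text{sites }(x,y):\ x\text{ in the middle half of }I,\ \ |y-f_j(x)|\le\alpha\rho_j/8\}.
\]
Let $\eta_I$ be the sign of $\xi(Q_I)-\xi'(Q_I)$, with ties broken fairly, and set
\[
f_{j+1}=f_j+\chi\sum_I\eta_I\tau_I .
\]
Within the square, $S$ is $\{y<f_K(x)\}$ if $\chi=1$, and the complement of this set if $\chi=-1$.

All curves and queries stay within $|y|<\alpha\rho\le\rho/2$. Since $\alpha\rho_j\ge8$, we have $|Q_I|\ge\alpha\rho_j^2/16$.

\emph{The queries are disjoint.} Queries at one level use different columns. On the middle half of $I$ we have $\tau_I\ge\alpha\rho_j/4$. So $Q_I$ lies at vertical distance at least $\alpha\rho_j/8$ from $f_{j+1}$, and it lies below $f_{j+1}$ exactly when $\chi\eta_I=1$. All later curves are within $\sum_{i>j}\alpha\rho_i/2\le\alpha\rho_j/30$ of $f_{j+1}$. All later queries are within $\alpha\rho_j(1/30+1/128)<\alpha\rho_j/8$ of it.

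Thus no site is queried twice, and $Q_I$ is on the same side of $f_K$ as of $f_{j+1}$. It follows that $Q_I\subset S$ if $\eta_I=1$, and $Q_I\cap S=\emptyset$ otherwise. Reveal the queries level by level. Given the past, the variables in the next query still have their original law and are independent of all the others. In particular, each $\eta_I$ is a fair sign given the past.

\emph{(i)} Given $\chi$, the signs $\chi\eta_I$ are iid and fair. So $f_K$ is independent of $\chi$, and flipping $\chi$ complements $S$.

\emph{(ii)} The derivatives $\tau_I'$ are multiples of distinct Haar functions, so they are orthogonal. Hence $\int(f_K')^2=K\alpha^2\rho=\rho$, and $\int|f_K'|\le\rho$. Inside the square, $\partial S$ has at most $\rho$ vertical edges and at most $\rho+\int|f_K'|\le2\rho$ horizontal ones. Charge also the $2\rho$ edges that leave the square upward or to the right. This gives at most $5\rho$ edges per square. Averaging over the $\rho^2$ shifts proves (ii).

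\emph{(iii)} The set $S$ is determined by the shift, the coins and the signs. Given these, an unqueried $\xi_v$ has mean zero. Given the past, a query contributes
\[
\E\big[\xi(Q_I)(1+\eta_I)/2\big]=\tfrac14\E\big|\xi(Q_I)-\xi'(Q_I)\big|\ge4c_0\sqrt{|Q_I|}.
\]
The equality follows by exchanging $\xi$ and $\xi'$. The inequality, for a suitable $c_0$, follows from $\E|U|\ge(\E U^2)^{3/2}(\E U^4)^{-1/2}$. The whole square therefore contributes at least
\[
\sum_{j<K}16^j\,c_0\sqrt\alpha\,\rho_j=c_0K^{3/4}\rho .
\]
Averaging over the shifts proves (iii).

\emph{(iv)} By the chain rule, $I(\xi_A;S)$ is at most the expected sum, over the queries, of $I(\xi_{A\cap Q_I};\eta_I)$ computed given the past. Number the sites of $Q_I$. The variables are independent and $\eta_I$ is symmetric in them, so the increments $I(\xi_i;\eta_I\mid\xi_1,\dots,\xi_{i-1})$ are nondecreasing in $i$. They sum to at most one bit. Hence $I(\xi_{A\cap Q_I};\eta_I)\le|A\cap Q_I|/|Q_I|$.

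There are at most $16^K$ queries per square. Averaging over the shifts gives $\E\sum_I\one_{v\in Q_I}/|Q_I|\le16^K/\rho^2\le1/\rho$ for each $v$. Summing over $v\in A$ proves (iv).

\subsection{The gap term for the AWGN channel}\label{app:awgn}

Let $Y=X+N$, with unit noise variance and average power at most $P$. Let $q$ be the centered Gaussian density of variance $P+1$. Split $N=N'+N''$ into independent parts of variance $1/2$. Take $N''$ as the state, and put $\xi_v=(N''_v)^2-1/2$.

The output $Y^+=X+N'$ has the law of the average of two ordinary outputs, so Lemma~\ref{lem:cut} holds with $r=2$. Lemma~\ref{lem:pay} holds because $D(P_Y\|q^m)\le mC-I(X;Y)$. The set $S$ depends on the noise only through $\xi$, so $\E[N_v\one_{v\in S}]=0$ and
\[
\E[\imath(X_v;Y_v)\one_{v\in S}]=\frac C2+\frac{\log e}{4}\,\frac{\E X_v^2-P}{P+1}-\frac{\log e}{2}\,\frac{P}{P+1}\,\E[\xi_v\one_{v\in S}].
\]
The middle terms have a nonpositive sum over $v$. The rest of the argument is unchanged, with $k\le2Cm$.

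\section{Proof of Theorem~\ref{thm:enc}: an optimal encoder}\label{app:enc}

We use two published results. For real numbers $z_u$ indexed by the points of a square box in $\mathbb Z^2$, define
\[
\Gamma(z)=\max_{T\ne\emptyset}\ \Big|\sum_{u\in T}z_u\Big|\Big/|\partial T| ,
\]
where $T$ ranges over the subsets of the box and $\partial T$ is taken in $\mathbb Z^2$.

\begin{lemma}[{\cite[Section 2.4]{DW}, after \cite{LS,Tal}}]\label{lem:LS}
If the $z_u$ are iid standard Gaussians on a box of side $t\ge3$, then $\E\,\Gamma(z)=O(\log^{3/4}t)$.
\end{lemma}

The reference treats connected sets $T$. The general case follows because both the sum and the boundary size add over connected components.

\begin{lemma}[\cite{IKOS}]\label{lem:hash}
There is a family of functions $\{0,1\}^{5n}\to\{0,1\}^n$, each computed by $O(n)$ two-input gates, such that a random member takes independent uniform values at any two distinct inputs.
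\end{lemma}

\emph{The code.} Let $t=\lceil5/\eps\rceil$, and take an array of cells indexed by $\{0,\dots,t+1\}^2$. Each cell holds $n=w^2$ channel symbols, where
\[
w=\Big\lceil c'\big(\log^{3/4}(1/\eps)+\sqrt{\log(1/\delta)}\big)\Big\rceil
\]
and $c'$ is large. Each inner cell $(x,y)\in\{1,\dots,t\}^2$ holds $\lfloor nCx\rfloor-\lfloor nC(x-1)\rfloor\le n$ message bits. The rate is at least $(nCt^2-t)/(n(t+2)^2)\ge C-5/t\ge C-\eps$.

Each cell draws its own function from Lemma~\ref{lem:hash}. It obtains its channel symbols by applying that function to the zero-padded message bits of itself and its four neighbors.

Lay out each cell, with its $O(n)$ gates, in a square of side $O(w)$. Every wire then has length $O(w)$. So the energy and the range are both $O(w)$.

\emph{The decoding rule.} For a nonempty set $D$ of inner cells, let $D^+$ consist of $D$ and its neighbors, and let $b(D)=|D^+\setminus D|$. Both $|\partial D|$ and $|\partial D^+|$ are at most $4b(D)$. Each horizontal run of cells in $D$ holds at most one bit more than $nC$ times its length. So the number of message bits in $D$ satisfies
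\begin{equation}\label{eq:kD}
k(D)\le nC|D|+4b(D).
\end{equation}
A candidate message \emph{passes} if, for every such $D$, the sum of $\imath(x_v;Y_v)$ over the symbols of its codeword in $D^+$ is at least $k(D)+nC\,b(D)/2$. The decoder outputs a passing message if there is one.

\emph{Wrong messages fail.} Consider a message that differs from the true one in exactly the cells of $D$. Its codeword on $D^+$ is uniform and independent of $Y$. For such symbols $\E\,2^{\imath}=1$, so by Markov's inequality it passes with probability at most $2^{-k(D)-nCb(D)/2}$. There are at most $2^{k(D)}$ such messages.

A set $D$ is determined by $\partial D$, which is chosen among at most $4t^2$ edges. So at most $(5t^2)^{4b}$ sets have $b(D)=b$. The probability that some wrong message passes is at most
\[
\sum_{b\ge1}(5t^2)^{4b}\,2^{-nCb/2}\le\delta/2,
\]
since $nC/2\ge4\log(5t^2)+\log(4/\delta)$ for large $c'$.

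\emph{The true message passes.} Along the transmitted codeword, the variables $\imath(X_v;Y_v)-C$ are iid, centered, and bounded by a constant $a$. Let $z_u$ be their sum over cell $u$, divided by $w$. By \eqref{eq:kD}, the sum of $\imath$ over $D^+$ exceeds $k(D)$ by at least
\[
b(D)\big(nC-4-4w\,\Gamma(z)\big).
\]
For $n\ge16/C$, the true message therefore passes whenever $\Gamma(z)\le Cw/16$.

A centered variable bounded by $a$ is dominated in convex order by $a$ times a fair sign. That in turn is dominated by $a\sqrt{\pi/2}$ times a standard Gaussian. For $\lambda>0$ the function $e^{\lambda\Gamma}$ is convex, so replacing the variables one at a time by such Gaussians can only increase its mean.

Also, $\Gamma$ is $1$-Lipschitz, because $|\partial T|\ge\sqrt{|T|}$. Gaussian concentration and Lemma~\ref{lem:LS} now give
\[
\E\,e^{\lambda\Gamma(z)}\le\exp\big(O(\lambda\log^{3/4}t+\lambda^2)\big).
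\]
By Chernoff's bound, $\Gamma(z)=O\big(\log^{3/4}t+\sqrt{\log(2/\delta)}\big)$ with probability at least $1-\delta/2$. This is at most $Cw/16$ for large $c'$.

The average block-error probability is thus at most $\delta$, and some choice of the functions attains it.

\section{Proof of Theorem~\ref{thm:dec}: a subpolynomial decoder}\label{app:dec}

Let $V$ be a binary-input channel with uniform input and joint law $P$. Let $H(V)$ be its conditional entropy, $I(V)=1-H(V)$, and $P_e(V)$ its optimal error probability. Define
\[
Z(V)=2\sum_y\sqrt{P(0,y)P(1,y)},\qquad T(V)=\sum_y|P(0,y)-P(1,y)|,
\]
\[
\Lambda(V)=\max\{1,\,-\log Z(V),\,-\log T(V)\}.
\]
We use the standard inequalities $Z\le2\sqrt{P_e}$ and $I\le T$.

A \emph{kernel} is an invertible binary $\ell\times\ell$ matrix $F$. Given $\ell$ independent uses of $V$ with input $X$, put $U=FX$. Let $V_i$ be the channel from $U_i$ to $(Y,U_1,\dots,U_{i-1})$. By the chain rule, $\sum_iI(V_i)=\ell I(V)$.

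\begin{lemma}\label{lem:kernel}
For every $\ell$ above an absolute constant and every $V$, some kernel satisfies
\[
\sum_{i=1}^\ell\Lambda(V_i)^{-1/2}\le\kappa\sqrt\ell\,\Lambda(V)^{-1/2},
\]
where $\kappa\ge1$ depends only on $\ell$ and $\kappa=O(\log^{3/2}\ell)$.
\end{lemma}

The lemma is proved after the main argument.

\subsection{The code and its layout}

Let $\ell\le M$ be a perfect square, large enough that $\kappa\le\ell^{1/4}$. Put $L=8\log(1/\delta)$. Let $J$ be the least integer with $\ell^{J/4}\ge2\sqrt L/\eps$, and put $m=\ell^J$. Then $m\le16\ell L^2/\eps^4\le\delta^{-7}/2$. Also $\log m=O(\log M)$ and $J=O(\log M/\log\ell)$.

\emph{The tree.} Grow a tree of channels from the root $W$. A node $V$ of depth $j<J$ with $\Lambda(V)<L$ gets the $\ell$ children given by Lemma~\ref{lem:kernel}. All other nodes are leaves. By induction, the sum of $\Lambda^{-1/2}$ over depth $j$ is at most $(\kappa\sqrt\ell)^j$. So the number $a_j$ of nodes at depth $j$ with $\Lambda<L$ satisfies
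\begin{equation}\label{eq:active}
a_j\le\sqrt L\,(\kappa\sqrt\ell)^j .
\end{equation}

Arrange the $m$ channel uses in a square array of tiles. A node of depth $j$ has one \emph{copy}, carrying one bit, for each aligned square of $\ell^j$ tiles. If the node has children, its kernel acts on its $\ell$ copies in each aligned square of $\ell^{j+1}$ tiles. This yields that square's copy of each child. The map from the $m$ input bits to the $m$ leaf bits is invertible.

\emph{Rate.} Leaves with $Z\le2^{-L}$ carry message bits, and the other leaves are frozen. A frozen leaf either has $I\le T\le2^{-L}$ or is counted by $a_J$. The sum over all leaves of $\ell^{-\text{depth}}I$ equals $C$. Hence
\[
R\ge C-2^{-L}-\sqrt L\,(\kappa/\sqrt\ell)^J\ge C-\eps .
\]

\emph{Decoding.} Use successive cancellation, visiting the children of each node in order. Each copy holds a pair of likelihoods, which at the root is $(W(y|0),W(y|1))$. For a copy of child $i$, the likelihood of the value $u_i$ is a sum over the $x\in\{0,1\}^\ell$ for which $Fx$ begins with $(\widehat u_1,\dots,\widehat u_{i-1},u_i)$. Each summand is the product of the corresponding likelihoods of the $\ell$ parent copies. A message leaf picks the value with the larger likelihood. Once all children are decided, $F^{-1}$ gives the decisions of the parent copies.

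All likelihoods lie in $[\theta^m,2^m]$. Store them in floating point, with $O(\log m)$ exponent bits and relative rounding error at most $2^{-p}$. Only positive numbers are added and multiplied. With sums formed along a balanced tree, the error $e_j$ in the logarithm of a likelihood at depth $j$ obeys
\[
e_{j+1}\le\ell e_j+O(\ell2^{-p}).
\]
So $e_J=O(m2^{-p})$, and $p=O(\log m)$ makes every likelihood correct within a factor of $2$.

Take the frozen bits uniformly at random, and known to the decoder. At the first wrong decision, the exact likelihood of the wrong value is at least a quarter of that of the right one. For a given message bit this has probability at most $2Z\le2^{1-L}$, by Markov's inequality applied to the square root of the ratio. The block-error probability is therefore at most $m2^{1-L}\le\delta$. Fix frozen values that attain this.

\emph{Energy.} Give each copy a processor. Depth $j$ has at most $\ell^j$ nodes, so the depth-$j$ processors of an aligned square of $\ell^j$ tiles can be put in distinct tiles of that square. Each tile then holds at most $J+1$ processors. Let $d$ be the side of a tile.

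At depth $j\ge1$ there are $a_{j-1}m/\ell^{j-1}$ processors. Each exchanges $O(\ell\log m)$ bits with its parent and sibling copies, over a distance $O(d\ell^{j/2})$. By \eqref{eq:active}, the energy of these exchanges is at most a constant times
\begin{equation}\label{eq:cost}
\sum_{j=1}^J\frac{a_{j-1}}{\ell^{j-1}}\;\ell\log m\cdot d\,\ell^{j/2}\ \le\ \sqrt L\cdot J\kappa^J\ell^{3/2}d\log m .
\end{equation}
The encoder applies only the maps $F^{-1}$, in the same layout, and costs no more.

If a processor is a single site, then $d=O(\sqrt J)$. Choose $\log\ell\asymp\sqrt{\log M\log\log M}$. Since $\log\kappa^J=O(\log M\,\log\log\ell/\log\ell)$, the bound \eqref{eq:cost} gives the first claim.

With two-input gates, a processor needs $g=2^\ell\,\mathrm{poly}(\ell,\log m)$ gates, and $d=O(\sqrt{Jg})$. Wires inside processors add $O(Jgd)$ to the energy. Choose $\ell\asymp\sqrt{\log M}$. Then $g$, $d$, $J$ and $\kappa^J$ are all $M^{o(1)}$, which gives the second claim.

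\subsection{Proof of Lemma~\ref{lem:kernel}}

Choose $F$ uniformly among the invertible matrices, and fix $x\ne0$. The first $s$ rows annihilate $x$ with probability at most $2^{-s}$. The first $\ell-s$ rows have $x$ in their span with probability at most $2^{-s}$. All constants in this proof are absolute.

\emph{Case 1: $\Lambda(V)\le8\log\ell$.} Write $H=H(V)$. The variable $-\log P(X|Y)$ for one use of $V$ is nonnegative, and $\E\,P(X|Y)^{-1/2}\le\sqrt2$. Let $\Sigma$ be its sum over the $\ell$ uses. Bernstein's inequality gives
\[
\Pr(|\Sigma-\ell H|\ge u/2)\le2^{1-c_1u^2/\ell}\qquad(0\le u\le\ell).
\]

Suppose that $i-1=\ell H+u$ with $u\ge0$. At most $2^{\ell H+u/2}$ inputs have $-\log P(x|y)\le\ell H+u/2$. Searching among them for one that matches $U_1,\dots,U_{i-1}$ shows that
\[
\E_F\,P_e(V_i)\le2^{1-c_1u^2/\ell}+2^{-u/2}.
\]

Suppose that $i=\ell H-u$ with $u\ge0$. Discard the outcomes with $\Sigma<\ell H-u/2$. The remaining conditional probabilities are at most $2^{-i-u/2}$. By the leftover hash lemma, hashing this part to $i$ bits leaves it within expected $L^1$ distance $2^{-u/4}$ of uniform, jointly with $Y$. The quantity $T(V_i)$ is at most the $L^1$ distance of $(U_1,\dots,U_i,Y)$ from the law in which the $U$'s are uniform and independent of $Y$. Restoring the discarded mass gives
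\[
\E_F\,T(V_i)\le2^{2-c_1u^2/\ell}+2^{-u/4}.
\]

Both bounds are at most $5\cdot2^{-c_2u^2/\ell}$. By Markov's inequality, some $F$ meets all of them within a factor $2\ell$. For this $F$ we have $\Lambda(V_i)\ge c_2u^2/(4\ell)$ whenever $u\ge c_3\sqrt{\ell\log\ell}$. Hence
\[
\sum_i\Lambda(V_i)^{-1/2}=O\Big(\sqrt{\ell\log\ell}+\sum_{u=1}^\ell\frac{\sqrt\ell}{u}\Big)=O(\sqrt\ell\log\ell).
\]
Since $1\le\sqrt{8\log\ell}\,\Lambda(V)^{-1/2}$, the lemma follows in this case.

\emph{Case 2: $\Lambda=\Lambda(V)>8\log\ell$.} Put $\omega(s)=\max\{1,\lfloor s/(4\log\ell)\rfloor\}$. At most $\ell^{\omega(s)}$ nonzero vectors have weight below $\omega(s)$. When $\omega(s)\ge2$ we have $\ell^{\omega(s)}2^{-s}\le\ell^{-6}$. By a union bound, some $F$ has the following property for all $s$. Every nonzero vector annihilated by the first $s$ rows, or spanned by the first $\ell-s$ rows, has weight at least $\omega(s)$.

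If $Z=Z(V)=2^{-\Lambda}$, sum the Bhattacharyya bound $Z^{|x|}$ over the nonzero $x$ annihilated by the first $i-1$ rows. This gives $P_e(V_i)\le2(\ell Z)^{\omega(i-1)}$, and so $\Lambda(V_i)\ge\omega(i-1)\Lambda/4$.

If $T=T(V)=2^{-\Lambda}$, expand the law of $(U_1,\dots,U_i)$ given $Y$ in characters. Each nontrivial character corresponds to a nonzero $x$ in the span of the first $i$ rows. Its coefficient is $\prod_{j:x_j=1}\E[(-1)^{X_j}\mid Y_j]$, whose mean absolute value is $T^{|x|}$. Therefore
\[
T(V_i)\le\sum_xT^{|x|}\le2(\ell T)^{\omega(\ell-i)},
\]
and so $\Lambda(V_i)\ge\omega(\ell-i)\Lambda/4$.

In either event,
\[
\sum_i\Lambda(V_i)^{-1/2}\le2\Lambda^{-1/2}\sum_{s=0}^{\ell-1}\omega(s)^{-1/2}=O\big(\sqrt{\ell\log\ell}\,\big)\,\Lambda^{-1/2}.
\]
This completes the proof.

\end{document}
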